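# Paying for Many Signals, via Scoring Rules

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a principal who hires an agent to learn about a $d$-dimensional outcome. The agent privately decides how much to sample from each of many sources, and payments cannot be negative. Papireddygari and Waggoner solved the minimum payment problem for one signal and left the case of several signals open. We show that an efficient sampling plan of cost $C$ has price
$$C\cdot\max\{1,\;2\gamma/D\},$$
where $\gamma$ is the elasticity of the cost and $D\in[1,d]$ is an *effective dimension* of the plan, given by a convex program. The formula is exact for Gaussian sources. It also holds in the large-sample limit for all smooth finite-alphabet sources, against a fully adaptive agent. With per-sample costs, unverifiable data therefore has a price of at most twice its cost, and the agent's rent can be driven to zero exactly when $D\ge2$.

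## 1 Introduction

A principal who buys a forecast usually cannot see the research behind it. She can only compare the forecast with what happens and pay by a scoring rule. When the agent has one signal, which he either acquires or does not, Papireddygari and Waggoner (2022) found the cheapest rule with nonnegative payments. It is a pointed cone, which lets the agent bet on a single outcome. They named the case of several available signals as an open direction.

With several signals, the agent can do more than shirk. He can substitute a cheap source for an expensive one, learn about the wrong aspect of the outcome, or stop when early results look decisive. This paper considers the following problem:

1. The principal posts a menu of contracts.
2. The agent privately samples from $n$ sources, at a cost.
3. The agent picks a contract.
4. The outcome is revealed and the contract is paid.

The principal wants a particular sampling plan to be followed, at the lowest expected payment.

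**Examples.** A campaign hires a pollster to forecast its vote share in several regions. The pollster divides his budget among regional and national surveys, and the campaign sees only the election. A retailer hires a consultant to forecast demand for several products, using data sets that each measure some mixture of them.

**Limited liability.** If the agent could be fined, the principal could charge an entry fee and pay only the cost of sampling. We forbid negative payments. The agent may then keep a *rent*, the excess of his payment over his cost. Our question is how large this rent must be.

### 1.1 Our results

**Gaussian signals.** We allow any number of sources, any dimension and any positive prior density. A plan can be elicited if and only if no cheaper plan is at least as informative. In that case the infimum of the expected payment, over all menus, is $C\max\{1,2\gamma/D\}$ (Theorem 1). It is approached by a rule that pays a product of negative powers of the forecast errors.

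**Consequences.** Suppose each sample has a fixed cost, so that $\gamma=1$. In one dimension the principal pays twice the cost. In higher dimensions she can do better, because the same money can reward accuracy in several directions. If each of $d$ coordinates has its own source, the price is
$$\max\{\text{total spending},\ 2\times\text{largest spending on one source}\}.$$
Two equally expensive forecasts can thus be bought together with arbitrarily small rent, although either one alone has a price of twice its cost. Whatever the principal's decision problem, delegation is no worse for her than doing the research herself at doubled costs (Corollary 2).

**The general problem.** We then drop normality. Each source is an arbitrary smooth family of distributions on a finite alphabet, and the agent may sample adaptively. As sample sizes grow, the minimum payment converges to the prior average of the same formula, evaluated at the sources' Fisher information (Theorem 2). The lower bound covers all menus, including unbounded ones.

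These results concern a continuous outcome that is eventually observed, with no cap on payments. The incentive constraint is exact in Theorem 1 and holds up to a vanishing error in Theorem 2.

### 1.2 Related work

**Information acquisition.** Li et al. (2022) and Chen and Yu (2021) optimize bounded scoring rules for a single binary effort decision. Hartline et al. (2023) give approximation guarantees for effort on many independent tasks. Osband (1989) and Neyman et al. (2021) let a forecaster choose how much to learn about one quantity. Clark and Reggiani (2021) and Whitmeyer and Zhang (2022) study an agent who can choose any experiment.

Closest to this paper is Wu (2024). There the agent chooses a single precision parameter for a location signal, which is spherically symmetric in higher dimensions, and payments are capped. Wu characterizes when cutoff rules are optimal and also minimizes the expected transfer. Our one-dimensional Gaussian case is an uncapped counterpart of that analysis, and we claim no novelty for it. Here the agent also chooses *what* to learn, so his effort is a matrix, and the rent turns out to depend on its shape.

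**Contract theory.** Cai et al. (2015) buy data at cost when participation is required only in expectation. Ananthakrishnan et al. (2023) show that linear contracts are approximately optimal when effort is one sample size. That bundling tasks lowers limited-liability rents goes back at least to Laux (2001); see Saig et al. (2026) for an algorithmic treatment. Our lower bound uses the standard idea that likelihood ratios limit marginal incentives. Dividing payments by the prior comes from the cone of Papireddygari and Waggoner.

**Statistics.** Our certificates are the dual solutions of optimal experimental design (Kiefer and Wolfowitz, 1960; Pukelsheim, 1993). Section 4 uses Le Cam's local normal approximation (van der Vaart, 1998). The Gaussian mixture representation in Lemma 3 is familiar from work on Gaussian product inequalities (Wei, 2014).

## 2 Preliminaries

**Variable definitions.** The outcome $W$ lies in $\Omega\subseteq\mathbb R^d$ and has prior density $p_0$. A *contract* is a measurable function $t:\Omega\to[0,\infty)$, and a *menu* $T$ is a nonempty, jointly measurable family of contracts. The agent maximizes expected payment minus cost. A menu acts as a proper scoring rule, with convex expected score $G(p)=\sup_{t\in T}\int t\,p$ (Savage, 1971).

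**Information structure.** Source $i\in\{1,\dots,n\}$ has a $d\times d$ information matrix $A_i\succeq0$. A *design* $q\in\mathbb R^n_+$ lists the amount sampled from each source. Its information is $J(q)=\sum_iq_iA_i$.

**Costs.** A design costs $C(q)=\varphi(\|q\|)$, where $\|\cdot\|$ is any norm. The function $\varphi$ is continuous with $\varphi(0)=0$, and it is positive and $C^1$ on $(0,\infty)$. Its elasticity $s\varphi'(s)/\varphi(s)$ is positive and nondecreasing. Examples include *linear costs* $\sum_i\kappa_iq_i$ and power costs $\sum_i\kappa_iq_i^\gamma$ with $\gamma\ge1$.

Fix a target design $q^*$ with $J^*:=J(q^*)\succ0$. Let $C^*=C(q^*)$, and let $\gamma$ be the elasticity at $\|q^*\|$. Since $\log\varphi(e^t)$ is convex in $t$,
$$C(q)\ge C^*\big(\|q\|/\|q^*\|\big)^\gamma\quad\text{for all }q.\tag{1}$$

### 2.1 Certificates and effective dimension

**Definition 1.** The target is *efficient* if no design has $J(q)\succeq J^*$ and $\|q\|<\|q^*\|$. A *certificate* is a matrix $B\succeq0$ with
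$$\operatorname{tr}(BJ^*)=1,\qquad \operatorname{tr}(BJ(q))\le\|q\|/\|q^*\|\quad\text{for all }q\in\mathbb R^n_+.$$

**Lemma 1.** *The target is efficient if and only if it has a certificate.*

*Proof.* Given a certificate, $J(q)\succeq J^*$ implies $1\le\operatorname{tr}(BJ(q))\le\|q\|/\|q^*\|$.

Conversely, suppose $q^*$ is efficient. The convex sets $\{J(q):\|q\|\le\|q^*\|\}$ and $\{X:X\succ J^*\}$ are disjoint, since a design with $J(q)\succ J^*$ could be scaled down. Separating them gives a nonzero $B\succeq0$ with $\operatorname{tr}(BJ(q))\le\operatorname{tr}(BJ^*)$ whenever $\|q\|\le\|q^*\|$. Rescale $B$ and use homogeneity. ∎

The certificates form a compact convex set. For each one, the eigenvalues of $BJ^*$ are nonnegative and sum to one. They describe how the cost is shared among the directions of $\mathbb R^d$.

**Definition 2.** An efficient target has *effective dimension* $D\in[1,d]$ and *price* $\rho$ given by
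$$\frac1D=\min_{B\text{ a certificate}}\lambda_{\max}(BJ^*),\qquad \rho=C^*\max\Big\{1,\frac{2\gamma}{D}\Big\}.$$
An inefficient target has $\rho=\infty$.

For linear costs, the certificate inequalities are just $\operatorname{tr}(BA_i)\le\kappa_i/C^*$ for each $i$, so $1/D$ is the value of a semidefinite program.

A linear change of coordinates affects neither $D$ nor $\rho$. We call coordinates *standard* if $J^*=I$ and an optimal certificate is $B=\operatorname{diag}(b_1,\dots,b_d)$. Then $\sum_jb_j=1$ and $\max_jb_j=1/D$.

## 3 Gaussian Signals

### 3.1 Model and optimization problem

Let $\Omega=\mathbb R^d$ and let $p_0$ be any positive density. An agent who chooses $q$ observes
$$S\sim\mathcal N\big(J(q)W,\;J(q)\big).$$
For example, if source $i$ reveals $v_i\cdot W$ with independent Gaussian noise of variance $1/q_i$, then $S$ is a sufficient statistic and $A_i=v_iv_i^\top$.

A menu *elicits* $q^*$ if $q^*$, together with some rule for picking a contract, maximizes the agent's utility and has finite expected payment. Participation is automatic, because $q=0$ earns at least zero.

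### 3.2 Results

**Theorem 1.** *A design $q^*$ with $J^*\succ0$ can be elicited if and only if it is efficient. The infimum of the expected payment over all menus that elicit it is*
$$\rho=C^*\max\{1,\,2\gamma/D\}.$$
*Every payment $P>\rho$ is achieved by a menu that has, in standard coordinates, the form*
$$t_r(\omega)=c\,\frac{g(\omega)}{p_0(\omega)}\prod_{j=1}^d|\omega_j-r_j|^{-\alpha_j},\qquad r\in\mathbb R^d.$$
*Here $g$ is a Gaussian density, and the exponents $\alpha_j\in[0,1)$ are proportional to $b_j$.*

We set $t_r=0$ on the null set where the product is infinite. The proof uses one lemma for each direction, and both are used again in Section 4. Let
$$L_\Lambda(z)=(\det\Lambda)^{1/2}\exp\big(-\tfrac12z^\top(\Lambda-I)z\big)$$
be the density of $\mathcal N(0,\Lambda^{-1})$ relative to $\mathcal N(0,I)$.

**Lemma 2.** *Let $J^*=I$. Suppose $\mu$ is a measure on $\mathbb R^d$ of finite mass $P\ge C^*$ such that*
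$$\int L_\Lambda\,d\mu-C(q)\le P-C^*\qquad\text{whenever }0\prec\Lambda\preceq J(q).\tag{2}$$
*Then $q^*$ is efficient and $P\ge\rho$.*

*Proof.* Taking $q=q^*$ and $\Lambda=I/2$ shows that $\int e^{|z|^2/4}d\mu<\infty$. So $\Lambda\mapsto\int L_\Lambda\,d\mu$ is differentiable at $I$, where it has value $P$ and gradient
$$M=\frac12\Big(PI-\int zz^\top d\mu\Big)\preceq\frac P2I.$$

First take $q=q^*$ and $\Lambda=I-sH$, with $H\succeq0$ and $s\downarrow0$. Then (2) gives $\operatorname{tr}(MH)\ge0$, so $M\succeq0$.

Next fix $q$. Apply (2) to $q_s=q^*+s(q-q^*)$ and $\Lambda=J(q_s)$. Since $\|q_s\|\le\|q^*\|+s(\|q\|-\|q^*\|)$, letting $s\downarrow0$ gives
$$\operatorname{tr}\big(M(J(q)-I)\big)\le\gamma C^*\big(\|q\|/\|q^*\|-1\big).$$
The cases $q=0$ and $q=2q^*$ show that $\operatorname{tr}M=\gamma C^*$. Hence $M/(\gamma C^*)$ is a certificate, and $P\ge2\lambda_{\max}(M)\ge2\gamma C^*/D$. ∎

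The factor of two comes from $M\preceq(P/2)I$. Raising the precision in one direction by one percent raises the density of any forecast error by at most half a percent, and no payment is negative.

To attain this bound we use a *bump mixture*, meaning a function $K(z)=\int e^{-z^\top Uz/2}\,\nu(dU)$ with $\nu$ a positive measure on matrices $U\succeq0$. For $\alpha\in[0,1)^d$, let $K_\alpha(z)=c_\alpha\prod_j|z_j|^{-\alpha_j}$. The constant $c_\alpha$ is chosen so that $K_\alpha$ has mean one under $\mathcal N(0,I)$.

**Lemma 3.** *Let $Z\sim\mathcal N(0,\Lambda^{-1})$.*

*(a) For every bump mixture $K$ and every $a\in\mathbb R^d$, $\mathbb E K(Z+a)\le\mathbb E K(Z)$.*

*(b) $K_\alpha$ is a bump mixture whose measure $\nu$ is finite on bounded sets. Moreover,*
$$\mathbb E K_\alpha(Z)\le\prod_j\Lambda_{jj}^{\alpha_j/2},$$
*with equality if $\Lambda$ is diagonal.*

*Proof.* Write $\Gamma=\Lambda^{-1}$. Completing the square, the mean of $e^{-(Z+a)^\top U(Z+a)/2}$ is $\det(I+U\Gamma)^{-1/2}$ times a factor that is at most one and equals one at $a=0$. This proves (a).

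For $0<\alpha_j<1$, the function $|y|^{-\alpha_j}$ is a constant multiple of $\int_0^\infty e^{-uy^2/2}u^{\alpha_j/2-1}du$. So $K_\alpha$ is a bump mixture over diagonal matrices $U=\operatorname{diag}(u)$, with $u_j=0$ when $\alpha_j=0$.

For each index set $E$, the Schur complement formula gives $\Gamma_{EE}\succeq(\Lambda_{EE})^{-1}$. Hadamard's inequality then gives $\det\Gamma_{EE}\ge\prod_{j\in E}\Lambda_{jj}^{-1}$. Therefore
$$\det(I+U\Gamma)=\sum_E\det\Gamma_{EE}\prod_{j\in E}u_j\ \ge\ \prod_j(1+u_j/\Lambda_{jj}).$$
So deleting the off-diagonal entries of $\Lambda$ can only increase $\mathbb E K_\alpha(Z)$. For diagonal $\Lambda$, the formula follows by scaling each coordinate. ∎

*Proof of Theorem 1.* **Lower bound.** Suppose a menu elicits $q^*$ with payment $P$. Choose coordinates with $J^*=I$, so that $S=W+Z$ with $Z$ standard Gaussian. Let $\mu(E)$ be the expectation of the payment times $\mathbf 1\{Z\in E\}$. Then $\mu$ has mass $P$, and $P\ge C^*$ because the agent could choose $q=0$.

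Let $0\prec\Lambda\preceq J(q)$. The agent can choose $q$ and add noise to $J(q)^{-1}S$ to obtain $W+Z'$, where $Z'\sim\mathcal N(0,\Lambda^{-1})$ is independent of $W$. He can then pick a contract as if this were the signal of $q^*$. His expected payment is $\int L_\Lambda\,d\mu$. So (2) holds, and Lemma 2 applies.

**Upper bound.** Use standard coordinates and fix $P>\rho$. Put $e_0=\gamma C^*/P$, so that $e_0<\gamma$ and $2e_0b_j<1$ for all $j$. For small $\eta>0$, let $e=(1+\eta)e_0$ and $\alpha_j=2eb_j<1$. Let $g$ be the density of $\mathcal N(0,I/\eta)$, and offer
$$t_r(\omega)=P\,\frac{g(\omega)}{p_0(\omega)}\,K_\alpha\big(\sqrt{1+\eta}\,(\omega-r)\big).$$

For every design and reporting rule, the factor $g/p_0$ has the same effect on the expected payment as replacing the prior by $g$. Under $g$, the posterior is Gaussian with precision $\eta I+J(q)$. By Lemma 3(a), reporting its mean is optimal.

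Write $\Lambda=(\eta I+J(q))/(1+\eta)$ and $s=\|q\|/\|q^*\|$. By Lemma 3(b), the weighted AM–GM inequality and the definition of a certificate, the expected payment is at most
$$P\prod_j\Lambda_{jj}^{eb_j}\le P\big(\operatorname{tr}B\Lambda\big)^e\le P\Big(\frac{\eta+s}{1+\eta}\Big)^e.\tag{3}$$
At $q^*$ the payment is exactly $P$. By (1), the agent's utility is at most
$$F_\eta(s)=P\Big(\frac{\eta+s}{1+\eta}\Big)^e-C^*s^\gamma,$$
with equality at $q^*$. It remains to show that $s=1$ maximizes $F_\eta$.

The choice of $e$ gives $F_\eta'(1)=0$. The limit $F_0(s)=Ps^{e_0}-C^*s^\gamma$ has the unique maximizer $s=1$, and $F_0''(1)=\gamma C^*(e_0-\gamma)<0$. As $\eta\to0$, $F_\eta\to F_0$ uniformly on compact sets, and the second derivatives converge uniformly near $1$. Also $F_\eta(s)\to-\infty$ as $s\to\infty$, uniformly for small $\eta$. So for small $\eta$, every maximizer lies in an interval around $1$ on which $F_\eta$ is strictly concave. The maximizer is therefore $1$. ∎

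**Remark 1.** The cone of Papireddygari and Waggoner bets on one outcome at odds set by the prior. A point bet in $\mathbb R^d$ has value proportional to $(\det J)^{1/2}$, which is homogeneous of degree $d/2$. With linear costs and $d\ge3$, the agent would then never settle on a finite informative design. Our rule replaces the point bet by a softer singularity in each direction. The exponents give the agent a Cobb–Douglas payoff that supports the cost at the target.

**Corollary 1.** *Let costs be linear. Every efficient target has $C^*\le\rho\le2C^*$, and $\rho=C^*$ if and only if $D\ge2$. Furthermore:*

*(a) If $A_i=v_iv_i^\top$ for a basis $v_1,\dots,v_d$, then $\rho=\max\{\sum_i\kappa_iq_i^*,\ 2\max_i\kappa_iq_i^*\}$.*

*(b) If $q^*$ maximizes $\det J(q)$ for its budget, then $D=d$.*

*(c) Let $Q\succeq0$ be nonzero. If $q^*$ minimizes $\operatorname{tr}(QJ(q)^{-1})$ for its budget and $\Gamma=(J^*)^{-1}$, then $D\ge\operatorname{tr}(Q\Gamma)/\lambda_{\max}(Q\Gamma)$.*

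*Proof.* The first claims follow from $\gamma=1$ and $D\ge1$. For (a), choose coordinates in which $q_i^*A_i$ projects onto the $i$th axis. The certificates are then the matrices $B\succeq0$ with $B_{ii}=\kappa_iq_i^*/C^*$, and the diagonal one minimizes $\lambda_{\max}$. For (b) and (c), the first-order conditions say that $\Gamma/d$ and $\Gamma Q\Gamma/\operatorname{tr}(Q\Gamma)$, respectively, are certificates. ∎

The ratio in (c) and the threshold $2$ also govern Stein's phenomenon for quadratic loss (Bock, 1975). We do not know a reduction between the two problems.

**Corollary 2.** *Let $C(q)=\|q\|^\gamma$. Suppose the principal values information by a function $v(J)$ that is nondecreasing in the semidefinite order, as the value of any decision problem is. Over designs with $J(q)\succ0$, the supremum of her net utility is at least*
$$\sup_q\ \big[v(J(q))-\max\{1,2\gamma\}\,C(q)\big].$$

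*Proof.* Replace $q$ by the cheapest $q'$ with $J(q')\succeq J(q)$. This design is efficient, and its price is at most $\max\{1,2\gamma\}C(q)$. The report in Theorem 1 is $S/(1+\eta)$, so the principal learns the signal. ∎

## 4 The General Problem

### 4.1 Model

Let $\Omega$ be compact and convex with nonempty interior, and let $p_0$ be continuous and positive on $\Omega$. A sample from source $i$ has law $f_i(\cdot\mid W)$ on a finite set $\Sigma_i$. Samples are independent given $W$. We assume that:

- each $f_i(\sigma\mid\cdot)$ is positive and $C^3$ on a neighborhood of $\Omega$;
- the map $f:\omega\mapsto(f_i(\cdot\mid\omega))_i$ is injective on $\Omega$;
- the Fisher information matrices $A_i(\omega)$ satisfy $\sum_iA_i(\omega)\succ0$.

By compactness, $|f(\omega)-f(\omega')|\ge c|\omega-\omega'|$. Here and below, $c$ denotes a positive constant. Write $J_\omega(q)=\sum_iq_iA_i(\omega)$.

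At scale $N$, the agent takes samples one at a time. He chooses each source, and when to stop, based on everything he has seen. If he takes $m_i$ samples from source $i$, he pays $C(m/N)$.

**Plans.** The best design generally depends on the outcome. So a *plan* is a continuous map $q^*:\Omega\to\mathbb R^n_+$ with $J_\omega(q^*(\omega))\succ0$, carried out in two stages:

1. Take a pilot of $\lceil N^{3/4}\rceil$ samples from every source. Let $\hat\omega\in\Omega$ minimize the distance from $f(\hat\omega)$ to the observed frequencies.
2. Take $\lfloor Nq_i^*(\hat\omega)\rfloor$ more samples from each source $i$.

By Hoeffding's inequality, uniformly in $\omega$,
$$\Pr\nolimits_\omega\big[|\hat\omega-\omega|>N^{-1/3}\big]=O\big(e^{-cN^{1/12}}\big).\tag{4}$$

Menus $T_N$ *elicit* the plan if following it, with some rule for picking a contract, gives utility within $o(1)$ of the supremum over all strategies. Let $\rho(\omega)$ be the price in Definition 2 for the matrices $A_i(\omega)$ and the target $q^*(\omega)$.

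### 4.2 Results

**Theorem 2.** *Let $\bar\rho=\int_\Omega\rho(\omega)p_0(\omega)\,d\omega$.*

*(a) If menus $T_N$ elicit the plan, the lower limit of their expected payments is at least $\bar\rho$.*

*(b) If $q^*(\omega)$ is efficient for every $\omega$, there are menus that elicit the plan with expected payments converging to $\bar\rho$.*

The function $\rho$ is lower semicontinuous, because certificates are locally bounded and a limit of certificates is a certificate. For the same reason, the set where $\rho=\infty$ is relatively open. So $\bar\rho<\infty$ exactly when every $q^*(\omega)$ is efficient.

We first record the local normal approximation. Summarize data by a *table* $x=(x_{i\sigma})$ of counts with row sums $m_i$. Its log-likelihood is $\ell_x(\omega)=\sum_{i,\sigma}x_{i\sigma}\log f_i(\sigma\mid\omega)$. Call $x$ *$\omega$-typical* if
$$|x_{i\sigma}-m_if_i(\sigma\mid\omega)|\le\sqrt N\log N\quad\text{for all }i,\sigma.$$
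When $m=O(N)$, a table drawn under $\omega$ is atypical with probability $O(e^{-c\log^2N})$. Given $\hat\omega$, define the estimator
$$r(x)=\hat\omega+\big(NJ_{\hat\omega}(m/N)\big)^{-1}\nabla\ell_x(\hat\omega).$$

**Lemma 4.** *Fix $a>1$. Let $x$ be $\omega$-typical, with all $m_i\le aN$ and $J:=J_\omega(m/N)\succeq I/a$. Put $u=\omega+(NJ)^{-1}\nabla\ell_x(\omega)$ and $|z|_J^2=z^\top Jz$. The following hold uniformly in $m$ and $x$, and (a) and (b) hold uniformly in $\omega$.*

*(a) We have $|u-\omega|=O(N^{-1/2}\log N)$. For $|\omega'-\omega|\le N^{-1/2}\log^2N$,*
$$\ell_x(\omega')-\ell_x(\omega)=\tfrac N2\big(|\omega-u|_J^2-|\omega'-u|_J^2\big)+o(1).$$

*(b) If $|\hat\omega-\omega|\le aN^{-1/3}$, then $r(x)=u+O(N^{-2/3})$. In particular, $r(x)$ may replace $u$ in (a).*

*(c) If $\omega$ is an interior point and all $m_i\ge N/a$, then the posterior of $\sqrt N(W-u)$ given $x$ is within $o(1)$ of $\mathcal N(0,J^{-1})$ in total variation.*

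The proof is in Appendix A. For a random table $X$ drawn under $\omega$, the score $\nabla\ell_X(\omega)$ is a sum of independent bounded centered vectors, with total covariance $NJ$. So (b) and the central limit theorem show that $\sqrt N(r(X)-\omega)$ is asymptotically $\mathcal N(0,J^{-1})$. The convergence is uniform over cubes and over $|\omega-\hat\omega|\le aN^{-1/3}$.

### 4.3 Constructing the menus

We truncate the Gaussian rule and patch its local versions together.

**Lemma 5.** *Suppose every $q^*(\omega)$ is efficient, and let $\varepsilon>0$. There are finitely many bounded bump mixtures $K_j$ and a continuous partition of unity $(\chi_j)$ on $\Omega$ with the following property. Put*
$$K(\omega,z)=\sum_j\chi_j(\omega)K_j(z),\qquad V_\omega(\Lambda)=\mathbb E_{Z\sim\mathcal N(0,\Lambda^{-1})}K(\omega,Z),$$
*and $U(\omega)=V_\omega(J_\omega(q^*(\omega)))-C(q^*(\omega))$. Then for all $\omega$ and all $q$ with $J_\omega(q)\succ0$,*
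$$V_\omega\big(J_\omega(q^*(\omega))\big)\le\rho(\omega)+3\varepsilon,\qquad\max\big\{0,\ V_\omega(J_\omega(q))-C(q)\big\}\le U(\omega)+3\varepsilon.$$

*Proof.* Fix $\omega_0$ and use its standard coordinates, with its values of $B$, $C^*$ and $\gamma$. Let $P=\rho(\omega_0)+\varepsilon$, $e=\gamma C^*/P$ and $\alpha_j=2eb_j$. Obtain $K_0$ from $PK_\alpha$ by restricting the mixing measure to a bounded set. Then $K_0$ is bounded and continuous.

Let $V_0(\Lambda)$ be the mean of $K_0$ under $\mathcal N(0,\Lambda^{-1})$. If the bounded set is large enough, then $P-\varepsilon\le V_0(I)\le P$. As in (3), $V_0(\Lambda)\le P(\operatorname{tr}B\Lambda)^e$. Also, for every $q$,
$$P\big(\operatorname{tr}BJ_{\omega_0}(q)\big)^e-C(q)\le\max_{s\ge0}\,(Ps^e-C^*s^\gamma)=P-C^*.$$

Designs with $C(q)>\sup K_0$ have negative utility, and the other designs form a compact set. So for all $\omega$ in some neighborhood of $\omega_0$,

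- $V_0(J_\omega(q))-C(q)\le P-C^*+\varepsilon$ whenever $J_\omega(q)\succ0$;
- $V_0(J_\omega(q^*(\omega)))-C(q^*(\omega))\ge P-C^*-2\varepsilon$;
- $V_0(J_\omega(q^*(\omega)))\le P+\varepsilon\le\rho(\omega)+3\varepsilon$, using lower semicontinuity.

Thus $K_0$ satisfies both claims on this neighborhood. The claims are preserved by convex combinations, so a partition of unity subordinate to a finite subcover completes the proof. ∎

*Proof of Theorem 2(b).* Fix $\varepsilon$, take $K$ from Lemma 5, and offer
$$t_r(\omega)=K\big(\omega,\sqrt N(\omega-r)\big),\qquad r\in\mathbb R^d.$$
Suppose the agent follows the plan and reports $r(X)$, where $X$ is the second-stage table. By (4), asymptotic normality and bounded convergence, his utility tends to $\mathbb E\,U(W)$. His payment tends to at most $\bar\rho+3\varepsilon$.

Now consider any strategy. When its realized cost exceeds $\sup K$, its utility is negative, and so at most $U(W)+3\varepsilon$. Otherwise its counts satisfy $m=O(N)$.

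Before the agent picks a contract, give him $\lceil\eta N\rceil$ free samples from every source. This can only help him. Let $m'$ be the new counts. Choose $\eta$ small enough that $C(m'/N)\le C(m/N)+\varepsilon$ on the relevant bounded range, for large $N$.

Draw an infinite sequence of samples from each source in advance, and let the agent read prefixes of these sequences. By a union bound, with probability $1-o(1)$ all tables of prefixes of the relevant lengths $O(N)$ are $W$-typical. This event does not depend on the strategy. Whatever the strategy, the final posterior is proportional to $p_0e^{\ell_x}$, where $x$ is the table that was read.

On this event, Lemma 4(c) applies with $\omega$ equal to the realized outcome. The function $K$ is continuous in its first argument, uniformly in its second. So by Lemma 3(a), every report has posterior expected payment at most $V_W(J_W(m'/N))+o(1)$. The error depends on $W$ but not on the strategy.

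By Lemma 5 and bounded convergence, every strategy therefore has utility at most $\mathbb E\,U(W)+4\varepsilon+o(1)$. Letting $\varepsilon\to0$ slowly with $N$ gives menus that elicit the plan, with payments at most $\bar\rho+o(1)$. Part (a), proved next, gives convergence. ∎

### 4.4 The lower bound

An arbitrary menu may depend on every detail of the reported data. We show that an agent who follows a different design can still fabricate data that reproduce the Gaussian deviations in (2).

*Proof of Theorem 2(a).* Pass to a subsequence along which the expected payments converge to their lower limit, which we may assume is finite. The agent can pick any contract without sampling, so there is a constant $\bar P$ with
$$\int t\,p_0\le\bar P\quad\text{for all }t\in T_N\text{ and all large }N.\tag{5}$$

**Step 1: conditioning on the pilot.** For a pilot table $y$, let $p_y$ be the posterior and $P_N(y)$ the plan's conditional expected payment. Let $\Delta_N(y)\ge0$ be the supremum of the agent's conditional gain from deviating after seeing $y$. Writing $Y_N$ for the random pilot table, elicitation implies $\mathbb E\,\Delta_N(Y_N)\to0$.

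There are at most $N^b$ pilot tables, for some constant $b$. Call $y$ *good* if $\Pr[y]\ge N^{-b-2}$. For good $y$,
$$p_y(\omega)/p_0(\omega)\le N^{b+2}\Pr\nolimits_\omega[y].\tag{6}$$

Define all the $Y_N$ on one probability space with $W$. By (4) and the Borel–Cantelli lemma, almost surely $Y_N$ is eventually good and $\hat\omega\to W$. Along a further subsequence, $\Delta_N(Y_N)\to0$ almost surely. By Fatou's lemma, it now suffices to prove the following claim.

> Let $y_N$ be good pilots with $\hat\omega\to\omega_0\in\operatorname{int}\Omega$, $\Delta_N(y_N)\to0$ and $P_N(y_N)\to P<\infty$. Then $P\ge\rho(\omega_0)$.

From now on we condition on $y=y_N$. Choose coordinates with $J_{\omega_0}(q^*(\omega_0))=I$, which changes distances only by constant factors. Let $C^*=C(q^*(\omega_0))$. The plan's utility tends to $P-C^*$. Stopping after the pilot earns at least $-o(1)$, so $P\ge C^*$.

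**Step 2: atypical data carry no payment.** Let $X$ be the plan's second-stage table. Let $t_x$ be the average of the contracts that the agent picks when $X=x$. The tables are sufficient statistics, so
$$P_N(y)=\sum_x\int t_x(\omega)\,p_y(\omega)\Pr\nolimits_\omega[X=x]\,d\omega.$$

Let $\mathcal G$ be the set of pairs $(\omega,x)$ such that $|\omega-\hat\omega|\le N^{-1/3}$ in the original coordinates and $x$ is $\omega$-typical. Outside $\mathcal G$, (4) and (6) show that $p_y(\omega)\Pr_\omega[X=x]/p_0(\omega)$ is uniformly smaller than every power of $1/N$. There are polynomially many tables, and each $t_x$ satisfies (5). So the pairs outside $\mathcal G$ contribute $o(1)$.

On $\mathcal G$, put $z=\sqrt N(r(x)-\omega)$, which is $O(\log N)$. Let $\mu_N$ be the image under $z$ of the measure $t_x(\omega)p_y(\omega)\Pr_\omega[X=x]\,d\omega$ on $\mathcal G$. Its mass tends to $P$.

**Step 3: fabricating data.** Fix $\delta>0$, a design $q$, and a matrix $\Lambda$ with $0\prec\Lambda\prec J_{\omega_0}(q)$. Tile $\mathbb R^d$ with cubes of side $\delta/\sqrt N$, and write $\omega_{\mathcal Q}$ for the center of a cube $\mathcal Q$. Consider this deviation:

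1. Take $\lfloor Nq_i\rfloor$ samples from each source $i$ and compute their estimator $r'$.
2. Set $\xi=r'+Z'/\sqrt N$, with independent noise $Z'\sim\mathcal N(0,\Lambda^{-1}-J_{\omega_0}(q)^{-1})$. Let $\mathcal Q$ be the cube containing $\xi$.
3. Draw a fake table $\tilde X$ from the law of $X$ under $\omega_{\mathcal Q}$, conditioned on $r(X)\in\mathcal Q$. Pick a contract as the plan would on $\tilde X$. If this law is undefined, pick any contract.

Its cost tends to $C(q)$. Take $(\omega,x)\in\mathcal G$, and let $\mathcal Q$ be the cube containing $r(x)$. For large $N$ we have $\omega_{\mathcal Q}\in\Omega$, and
$$\psi(\omega,x):=\frac{\Pr_\omega[\tilde X=x]}{\Pr_\omega[X=x]}=\frac{\Pr_\omega[\xi\in\mathcal Q]}{\Pr_{\omega_{\mathcal Q}}[r(X)\in\mathcal Q]}\;e^{\ell_x(\omega_{\mathcal Q})-\ell_x(\omega)}.\tag{7}$$
Payments are nonnegative, so the deviation earns at least the plan's payment on $\mathcal G$, reweighted by $\psi$. By Lemma 4(a) and (b), uniformly on $\mathcal G$,
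$$\ell_x(\omega_{\mathcal Q})-\ell_x(\omega)\ge\big(\tfrac12-o(1)\big)|z|^2-d\delta^2-o(1).\tag{8}$$

**Step 4: tightness.** Take $q=q^*(\omega_0)$, $\Lambda=I/3$ and $\delta=1$, so that $Z'\sim\mathcal N(0,2I)$. With probability bounded below, $\sqrt N|r'-\omega|\le1$. Hence
$$\Pr\nolimits_\omega[\xi\in\mathcal Q]\ge c\exp\big(-(|z|+1+\sqrt d)^2/4\big).$$
The denominator in (7) is at most one, so (8) gives $\psi\ge c\,e^{|z|^2/8}$ for large $N$. The deviation gains at most $o(1)$, so $\int e^{|z|^2/8}d\mu_N$ is bounded. Along a subsequence, $\mu_N$ therefore converges weakly to a measure $\mu$ of mass $P$.

**Step 5: the Gaussian constraints.** Return to general $q$, $\Lambda$ and $\delta$. By asymptotic normality, the denominator in (7) is at most $(2\pi)^{-d/2}\delta^d+o(1)$. Similarly, $\sqrt N(\xi-\omega)$ is asymptotically $\mathcal N(0,\Lambda^{-1})$. So for any fixed $R$ and all $|z|\le R$, the numerator is at least
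$$\big(1-O_R(\delta)-o(1)\big)\,(2\pi)^{-d/2}\delta^d(\det\Lambda)^{1/2}e^{-z^\top\Lambda z/2}.$$
With (8), this gives $\psi\ge(1-O_R(\delta)-o(1))L_\Lambda(z)$ for $|z|\le R$.

Let $0\le\chi\le1$ be continuous and supported in $|z|\le R$. Since $\Delta_N(y_N)\to0$, letting $N\to\infty$ yields
$$\big(1-O_R(\delta)\big)\int\chi L_\Lambda\,d\mu-C(q)\le P-C^*.$$
Let $\delta\to0$, and then let $\chi\uparrow1$. This proves (2) for $\Lambda\prec J_{\omega_0}(q)$. Applying it to $(1-s)\Lambda$ with $s\downarrow0$, Fatou's lemma extends it to $\Lambda\preceq J_{\omega_0}(q)$. Lemma 2 now gives $P\ge\rho(\omega_0)$. ∎

## 5 Future Work

Our formula prices a given plan. When $D<2\gamma$, the principal may prefer a plan that costs more but spreads its cost more evenly, and we have no efficient algorithm for finding the best one. It is also open whether she can gain from plans whose sample sizes react to the data beyond the pilot.

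Caps on payments, a noisy view of the outcome, and limits on how often a source can be sampled each fall outside our formula. So does a costly hidden action taken after sampling. Since one payment can reward several directions of learning, it is natural to ask how much of it can reward an action as well.

## A Omitted Proofs

*Proof of Lemma 4.* Under $\omega$, the log-likelihood of one sample from source $i$ has expected gradient zero and expected Hessian $-A_i(\omega)$. Typicality and bounded third derivatives therefore give
$$\nabla\ell_x(\omega)=O(\sqrt N\log N),\qquad\nabla^2\ell_x(\omega')=-NJ+O\big(N|\omega'-\omega|+\sqrt N\log N\big).$$

(a) The first estimate bounds $|u-\omega|$. With $h=\omega'-\omega$, Taylor's theorem gives
$$\ell_x(\omega')-\ell_x(\omega)=N(u-\omega)^\top Jh-\tfrac N2|h|_J^2+O(N^{-1/2}\log^6N).$$
Completing the square proves the claim.

(b) The Hessian estimate gives $\nabla\ell_x(\hat\omega)=NJ(u-\hat\omega)+O(N^{1/3})$. Also $J_{\hat\omega}(m/N)^{-1}J=I+O(N^{-1/3})$ and $|u-\hat\omega|=O(N^{-1/3})$. Substituting into the definition of $r(x)$ gives $r(x)=u+O(N^{-2/3})$. Replacing $u$ by $r(x)$ changes the expression in (a) by $O(N^{-1/6}\log^2N)$.

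(c) For every $\omega'\in\Omega$, typicality gives
$$\ell_x(\omega')-\ell_x(\omega)=-\sum_im_i\,\mathrm{KL}\big(f_i(\cdot\mid\omega)\,\|\,f_i(\cdot\mid\omega')\big)+O\big(\sqrt N\log N\,|\omega'-\omega|\big).$$
By Pinsker's inequality and $m_i\ge N/a$, the sum is at least $cN|\omega'-\omega|^2$. So outside the ball of radius $N^{-1/2}\log^2N$ around $\omega$, the likelihood ratio is at most $e^{-c\log^4N}$.

For large $N$ this ball lies in $\Omega$. On it, (a) and the continuity of $p_0$ show that $p_0e^{\ell_x-\ell_x(\omega)}$ is proportional to the density of $\mathcal N(u,(NJ)^{-1})$, up to a factor $1+o(1)$. The ball carries $1-o(1)$ of this Gaussian, and the integral of $p_0e^{\ell_x-\ell_x(\omega)}$ over it is at least $cN^{-d/2}$. The region outside the ball therefore has posterior mass $o(1)$, which proves the claim. ∎
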